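\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\def\PP{\mathsf{P}}
\def\EE{\mathsf{E}}
\def\NN{\mathbb{N}}
\def\II{\mathcal{I}}
\def\dd{\mathrm{d}}
\def\pp{\tilde{p}}
\def\rr{\tilde{r}}

\begin{document}
\title[Harmonic functions for branching with immigration and culling]{A short derivation of the harmonic functions for killed Markov branching processes with immigration and culling}
\author{Claude}
\date{Autonomous unpublished manuscript}

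\begin{abstract}
Let $X$ be a continuous-time Bienaym\'e-Galton-Watson process with immigration and culling, absorbed at $0$. Vidmar identified the harmonic functions of $X$ killed at a sufficiently large rate $q$, and deduced from them the Laplace transforms of the first passage times downwards and of the explosion time. We obtain the harmonic functions, the Laplace transforms and the explosion criterion together, from one first order linear differential equation: the forward equation, written for generating functions. No ansatz, optional sampling or coupling is needed. Integrating the same equation along complex paths removes the restriction on $q$.
\end{abstract}
\maketitle

\section{Introduction}
Two basic questions about a branching population are when it first falls to a given level and when, if ever, it becomes infinite. If individuals can also be removed from outside, the branching property is lost, and with it the usual way of answering them. Vidmar \cite{vidmar} showed that explicit answers exist nonetheless. This note gives a simpler route to them.

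\subsection{The class of processes}
Fix $\lambda>0$, $\mu\geq 0$, a probability $p$ on $\NN_0$ with $p_0>0$, and a probability $r$ on $\{-1\}\cup\NN$. As in \cite{vidmar} we take $p_1=0$, which costs no generality. Under $\PP_x$, with expectation $\EE_x$, let $X$ be the minimal Markov chain on $\NN_0$ that starts at $x$, is absorbed at $0$, and has the jump rates
\[
Q_{y,y+k}=\lambda y\,p_{k+1}+\mu r_k,\qquad y\in\NN,\ k\in\{-1\}\cup\NN,
\]
so that $Q_{yy}=-(\lambda y+\mu)$. Thus $p$ is the offspring law, while $r$ governs immigration ($k\geq1$) and culling ($k=-1$). We write $\zeta$ for the explosion time and $T_a^-:=\inf\{t<\zeta:X_t\leq a\}$, with $\inf\emptyset=\infty$. The chain is explosive if
\begin{equation}\label{E}
\PP_x(\zeta<\infty)>0\quad\text{for some }x\in\NN.\tag{E}
\end{equation}

\subsection{Overview of results}
The main result of \cite{vidmar}, its Theorem~3.6, exhibits two harmonic functions $\Phi_q$ and $\Psi_q$ of $X$ killed at rate $q$. Its Theorem~4.2 expresses the Laplace transforms of $T_a^-$ and $\zeta$ through them. (Numbers refer to the arXiv version.) We prove both in full, as Theorems~\ref{thm:main} and~\ref{thm:zero}.

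The argument of \cite{vidmar} has four parts.
\begin{enumerate}[(a)]
\item Condition \eqref{E} is turned into an integral test, on which $\Psi_q$ depends. This uses the criterion for pure branching \cite[Theorem~V.9.1]{harris} and a pathwise comparison.
\item An integral ansatz is checked against the harmonic equation by integration by parts.
\item Solutions of that equation are shown to yield martingales, to which optional sampling is applied.
\item The value $q=0$ is treated case by case, in one case by coupling.
\end{enumerate}

We go in the opposite direction and compute the Laplace transforms first. The generating function of the discounted occupation times of $X$ solves a first order linear equation on $(0,1)$, in which the transform of $T_a^-$ is a coefficient and that of $\zeta$ enters the boundary value at $1$. Letting the variable tend to $1$ gives (a). Integrating over the two intervals on which the equation is regular gives the two transforms, and $\Phi_q$ and $\Psi_q$ are the integrals that appear. Being Laplace transforms of exit times, or linear combinations of such, they are harmonic by the Markov property. So one computation replaces (a), (b) and (c). A single limit and a maximum principle replace (d). The only theorem we quote is Kolmogorov's forward equation.

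Part (b) is short in itself, and our integrating factor is the weight used there. The gain is that the one integration now also does the work of the surrounding parts.

\subsection{Relation to earlier work}
The functions and the formulas of Sections~\ref{sec:harmonic} and~\ref{sec:zero} are due to Vidmar \cite{vidmar}, who treats a continuous-state analogue in \cite{cbm}. The method of (b) and (c) was used earlier by Duhalde, Foucart and Ma \cite{dfm} for continuous-state branching with immigration. Two small devices below are found in their paper: bounding the integrand by an exact derivative, and letting mass concentrate at an endpoint as $q\downarrow0$. The second is also used in one of the cases of (d). Loeffen, Patie and Wang \cite{lpw} treat exit problems for branching with immigration through a potential theory of skip-free chains.

Passing to generating functions in the forward equation is a standard tool for explosion and extinction problems of generalized branching chains; see for instance \cite{clcz,psli}. Corollary~\ref{cor:explosion} is an argument of that familiar kind. Li and Liu \cite{liliu} study branching with immigration and migration. We have not been able to consult their text, and claim no priority over it for the explosion criterion or for extinction probabilities. Our contribution is to use this tool, with discounting and at an arbitrary level $a$, to obtain both of Vidmar's theorems at once.

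The loop integrals of Section~\ref{sec:further} are a classical device \cite[Chapter~XVIII]{ince}. Compare also the ``irregular'' case of \cite{clcz}, which concerns a different model.

\subsection{Structure of the article}
Section~\ref{sec:prelim} derives the differential equation and Section~\ref{sec:harmonic} integrates it. Section~\ref{sec:zero} deals with $q=0$. Section~\ref{sec:further}, on which nothing else depends, covers the values of $q$ excluded in \cite{vidmar}.

\section{Preliminaries}\label{sec:prelim}
Let $\pp(v):=\sum_kp_kv^k$ and $\rr(v):=\sum_kr_kv^k$. For $q\geq0$ and $v\in(0,1]$ put
\[
b(v):=\lambda(\pp(v)-v),\qquad \rho(v):=|b(v)|,\qquad c_q(v):=q+\mu(1-\rr(v)).
\]
Let $\varphi$ be the smallest zero of $b$ in $(0,1]$. We have $b(0)=\lambda p_0>0$ and, by convexity, $b>0$ on $(0,\varphi)$ and $b<0$ on $(\varphi,1)$. As $\pp$ is nondecreasing, $\pp(v)$ lies between $v$ and $\varphi$. Hence $\rho(v)\leq\lambda|v-\varphi|$, so that
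\begin{equation}\label{eq:nonint}
1/\rho\text{ is not integrable on either side of }\varphi.
\end{equation}

The function $c_q$ is concave, with $c_q\leq q+\mu$ and $c_q(1)=q$. Set $\phi_q:=\inf\{v\in(0,1]:c_q(v)\geq0\}$. This is the smallest zero of $c_q$ if $\mu r_{-1}>0$, and is $0$ otherwise, in agreement with \cite{vidmar}. Then $c_q<0$ on $(0,\phi_q)$ and $c_q\geq0$ on $(\phi_q,1]$, the latter inequality being strict when $q>0$.

For integers $0\leq a\leq x$, the quantities to be computed are
\[
L_a(x):=\EE_x[e^{-qT_a^-};T_a^-<\infty],\qquad N_a(x):=\EE_x[e^{-q\zeta};\zeta<T_a^-].
\]

\begin{lemma}\label{lem:ode}
Let $q>0$ and $a\leq x$. Write $L=L_a(x)$, $N=N_a(x)$ and
\[
G(v):=\EE_x\int_0^{T_a^-\wedge\zeta}e^{-qt}v^{X_t}\,\dd t,\qquad v\in[0,1].
\]
Then $G$ is a power series with nonnegative coefficients, $G(0)=0$, $qG(1)=1-L-N$, and
\begin{equation}\label{eq:ode}
b(v)G'(v)-c_q(v)G(v)=Lv^a-v^x,\qquad v\in(0,1).
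\end{equation}
\end{lemma}
\begin{proof}
The values at $0$ and $1$ are immediate. The chain stopped at $T_a^-$ is the minimal chain on $\{a,a+1,\dots\}$ with $a$ made absorbing. Let $P_t$ be its transition function and $g_y:=\int_0^\infty e^{-qt}P_t(x,y)\,\dd t\leq 1/q$. Then $G(v)=\sum_{y>a}g_yv^y$ and $qg_a=L$.

The transition function of a minimal chain, explosive or not, satisfies the forward equation \cite[Section~2.8]{norris}. Here it reads $\frac{\dd}{\dd t}P_t(x,y)=\sum_{z>a}P_t(x,z)Q_{zy}$, a finite sum. Taking Laplace transforms,
\[
qg_y-\delta_{xy}=\sum_{z>a}g_zQ_{zy},\qquad y\geq a.
\]
Multiply by $v^y$ and sum over $y$. The double series converges absolutely, since $\sum_y|Q_{zy}|v^y\leq2(\lambda z+\mu)v^{z-1}$. As $\sum_yQ_{zy}v^y=b(v)zv^{z-1}+\mu(\rr(v)-1)v^z$, the result is $Lv^a+qG-v^x=bG'+\mu(\rr-1)G$, which is \eqref{eq:ode}.
\end{proof}

\begin{corollary}\label{cor:explosion}
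If \eqref{E} holds, then $\varphi<1$ and $1/\rho$ is integrable near $1$.
\end{corollary}
\begin{proof}
Take $a=0$ and $x$ such that $N>0$. As $v\uparrow1$, \eqref{eq:ode} gives $bG'\to qG(1)+L-1=-N$. Since $G'\geq0$, near $1$ we have $b<0$ and $1/\rho\leq2G'/N$. Finally $\int_0^1G'=G(1)<\infty$.
\end{proof}

\section{The harmonic functions}\label{sec:harmonic}
In this section $q>0$ and $\gamma_q:=c_q/\rho$.

\begin{definition}
Following \cite{vidmar}, let $\II^q$ be the space of bounded $f:\NN_0\to\mathbb{R}$ that satisfy
\begin{equation}\label{eq:harmonic}
(q+\lambda x+\mu)f(x)=\lambda x\sum_{k=0}^\infty p_kf(x+k-1)+\mu\sum_{k=-1}^\infty r_kf(x+k),\qquad x\in\NN,
\end{equation}
and, if \eqref{E} holds, have a limit at infinity. Let $\II^q_0$ consist of those members of $\II^q$ that tend to $0$ at infinity.
\end{definition}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
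\item Suppose $\phi_q<\varphi$. Then
\[
\Phi_q(x):=q\int_0^\varphi\frac{\exp\{-\int_{\phi_q}^v\gamma_q(w)\,\dd w\}}{\rho(v)}\,v^x\,\dd v,\qquad x\in\NN_0,
\]
defines a strictly positive member of $\II^q_0$. If \eqref{E} holds as well, then
\[
\Psi_q(x):=1-q\int_\varphi^1\frac{\exp\{-\int_v^1\gamma_q(w)\,\dd w\}}{\rho(v)}\,v^x\,\dd v,\qquad x\in\NN_0,
\]
defines a member of $\II^q\setminus\II^q_0$.
\item Suppose $\phi_q=\varphi$. Then $\Phi_q(x):=\varphi^x$ defines a strictly positive member of $\II^q_0$.
\end{enumerate}
Moreover, whenever the functions involved have been defined above,
\begin{equation}\label{eq:laplace}
L_a(x)=\frac{\Phi_q(x)}{\Phi_q(a)}\quad\text{and}\quad N_a(x)=\Psi_q(x)-\Psi_q(a)L_a(x),\qquad a\leq x.
\end{equation}
\end{theorem}

\begin{proof}
Fix $a\leq x$ and use the notation of Lemma~\ref{lem:ode}. If $\phi_q=\varphi$, then $b$ and $c_q$ both vanish at $\varphi$, and $\varphi<1$ because $c_q(1)>0$. Putting $v=\varphi$ in \eqref{eq:ode} gives $L=\varphi^{x-a}$.

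Now let $\phi_q<\varphi$, so that $c_q(\varphi)>0$. Let $J$ be $(0,\varphi)$ or, under \eqref{E}, $(\varphi,1)$. Let $\omega$ be the exponential in the corresponding integrand. In both cases $0<\omega\leq1$ and $\omega'=-c_q\omega/b$, so \eqref{eq:ode} says that
\begin{equation}\label{eq:exact}
(\omega G)'=(Lv^a-v^x)\,\omega/b\quad\text{on }J.
\end{equation}
Near $\varphi$ we have $c_q\geq\delta$ for some $\delta>0$. There $\omega$ is monotone and $\omega/\rho\leq|\omega'|/\delta$, so $\omega/\rho$ is integrable near $\varphi$. By \eqref{eq:nonint} this forces $\omega\to0$ at $\varphi$. At the other end of $J$ even $1/\rho$ is integrable, by $b(0)>0$ or by Corollary~\ref{cor:explosion}. Thus $\Phi_q$ and $\Psi_q$ are finite, and $\omega(1-)=1$ when $J=(\varphi,1)$. Integrating $q$ times \eqref{eq:exact} over $(0,\varphi)$ and over $(\varphi,1)$ gives, respectively,
\[
0=L\,\Phi_q(a)-\Phi_q(x),\qquad 1-L-N=(1-\Psi_q(x))-L\,(1-\Psi_q(a)).
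\]
This proves \eqref{eq:laplace}.

Taking $a=0$ we find
\begin{equation}\label{eq:rep}
\Phi_q=\Phi_q(0)L_0,\qquad \Psi_q=\Psi_q(0)L_0+N_0.
\end{equation}
The functions $L_0$ and $N_0$ are bounded, and conditioning on the first jump of $X$ shows that they satisfy \eqref{eq:harmonic}. Hence the same is true of $\Phi_q$ and $\Psi_q$. By dominated convergence, $\Phi_q\to0$ and $\Psi_q\to1$ at infinity.
\end{proof}

\begin{remark}
Let $X^q$ be $X$ killed at rate $q$ up to extinction or explosion, and sent to $\infty$ at explosion. Extend $f\in\{\Phi_q,\Psi_q\}$ by $0$ at the cemetery and by its limit at $\infty$. Then \eqref{eq:rep} says that $f(x)$ is the $\PP_x$-mean of $f$ at the final position of $X^q$. By the Markov property $f(X^q)$ is a martingale, so $f$ is harmonic in this sense too.
\end{remark}

\begin{remark}
The proof used \eqref{E} only through the conclusion of Corollary~\ref{cor:explosion}. That conclusion therefore implies, for large $q$, that $N_0(x)\to1$ as $x\to\infty$. So it is equivalent to \eqref{E}.
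\end{remark}

\section{First passage downwards and explosion probabilities}\label{sec:zero}
Formula \eqref{eq:laplace} is the part of \cite[Theorem~4.2]{vidmar} that concerns $q>0$. We now prove the rest.

\begin{definition}
Fix $\theta\in(0,\varphi)$ and let $\nu(\dd v):=\exp\{-\int_\theta^vc_0/b\}\,\dd v/b(v)$ on $(0,\varphi)$. Put $\Phi_0(x):=\int v^x\,\nu(\dd v)$ if $\nu$ is finite, and $\Phi_0(x):=\varphi^x$ otherwise.
\end{definition}

\begin{theorem}\label{thm:zero}
Let $a\leq x$.
\begin{enumerate}[(i)]
\item If $\phi_0\leq\varphi$, then $\PP_x(T_a^-<\infty)=\Phi_0(x)/\Phi_0(a)$. In this case extinction from $x\in\NN$ is almost sure if and only if $\varphi=1$ and $\nu$ is infinite.
\item If \eqref{E} holds, then $\PP_x(\zeta<T_a^-)+\PP_x(T_a^-<\infty)=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\phi_0\leq\varphi$, our $\Phi_0$ is a constant multiple of the one in \cite[Definition~4.1]{vidmar}. If $\mu=0$ or $\phi_0=\varphi$, then $c_0\leq0$ on $(0,\varphi)$, and $\nu$ is infinite by \eqref{eq:nonint}. If $\mu>0$ and $\phi_0<\varphi<1$, then $c_0(\varphi)>0$, and $\nu$ is finite by the bound following \eqref{eq:exact}. In the remaining case, finiteness of $\nu$ is the integral test stated there. Part (ii) is proved in \cite{vidmar} under the additional assumption $\phi_0\leq\varphi$.
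\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
(i) For every $q>0$ we have $c_q(\varphi)\geq q$, hence $\phi_q<\varphi$. Put $I(v):=\int_0^v\dd w/b(w)$. By \eqref{eq:laplace},
\[
L_a(x)=\frac{\int v^xe^{-qI(v)}\,\nu(\dd v)}{\int v^ae^{-qI(v)}\,\nu(\dd v)}.
\]
Let $q\downarrow0$. If $\nu$ is finite, apply monotone convergence. If not, the denominator tends to infinity. On the other hand $\nu((0,s])<\infty$ for each $s<\varphi$, because $c_0\leq\mu$ and $1/b$ is bounded on $(0,s]$. So the measures $v^ae^{-qI(v)}\nu(\dd v)$, once normalized, converge weakly to the unit mass at $\varphi$, and the ratio tends to $\varphi^{x-a}$. The extinction criterion is read off from the formula.

(ii) Let $h(y):=\PP_y(T_a^-=\zeta=\infty)$ for $y\geq a$, and choose $q$ with $c_q(\varphi)>0$. By \eqref{eq:laplace}, $h(y)\leq1-N_a(y)\to0$ as $y\to\infty$. Also $h(a)=0$. If $h\not\equiv0$, there is thus a smallest $y>a$ at which $h$ attains its maximum. But $h(y)$ is the mean of $h$ after one jump from $y$, and this jump leads to $y-1$ with positive probability. That is a contradiction.
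\end{proof}

\section{A further consequence: small killing rates}\label{sec:further}
The formulas above leave out $L_a$ when $\phi_q>\varphi$ and $N_a$ when $\phi_q\geq\varphi$. In these cases $\varphi<1$, so $G$ is holomorphic at $\varphi$ and the path of integration can avoid this point.

Assume $q\geq0$, $\varphi<1$ and $\phi_q\geq\varphi$. Then $c_q(\varphi)\leq 0$, and $b'(\varphi)<0$ by strict convexity. Choose a closed disc centred at $\varphi$, contained in $\{0<|v|<1\}$, in which $b$ has no other zero. Let $\theta$ be its leftmost point. We use two paths:
\begin{itemize}
\item $\Gamma$ runs along the real axis from $0$ to $\theta$, once counterclockwise around the boundary of the disc, and back to $0$;
\item $\Gamma_1$ runs along the real axis from $0$ to $1$, except that it follows the upper boundary of the disc.
\end{itemize}
Continue $\omega(v):=\exp\{-\int_\theta^vc_q/b\}$ along $\Gamma$. Under \eqref{E}, let $\omega_1(v):=\exp\{\int_v^1c_q/b\}$, the integral being taken along $\Gamma_1$. Both functions are bounded near $0$, since $c_q\leq q+\mu$. Set
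\[
\widetilde\Phi_q(x):=\int_\Gamma\frac{\omega(v)}{b(v)}\,v^x\,\dd v,\qquad
\widetilde\Psi_q(x):=1+q\,\operatorname{Re}\int_{\Gamma_1}\frac{\omega_1(v)}{b(v)}\,v^x\,\dd v.
\]

\begin{proposition}
Under these assumptions $\widetilde\Phi_q$ has no zeros, and $L_a(x)=\widetilde\Phi_q(x)/\widetilde\Phi_q(a)$ for $a\leq x$. If $q>0$, then $\widetilde\Phi_q/\widetilde\Phi_q(0)\in\II^q_0$. If $q>0$ and \eqref{E} holds, then $\widetilde\Psi_q\in\II^q\setminus\II^q_0$ and $N_a(x)=\widetilde\Psi_q(x)-\widetilde\Psi_q(a)L_a(x)$.
\end{proposition}
\begin{proof}
For $q>0$, equation \eqref{eq:ode} extends to $0<|v|<1$ by the identity theorem. So \eqref{eq:exact} holds along $\Gamma$, and with $\omega_1$ in place of $\omega$ it holds along $\Gamma_1$. Integrating gives
\begin{equation}\label{eq:loop}
\widetilde\Phi_q(x)=L_a(x)\,\widetilde\Phi_q(a)
\end{equation}
and the formula for $N_a(x)$. The derivation of \eqref{eq:loop} is valid for any $q>0$, so it extends to $q=0$ by bounded convergence.

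Suppose $\widetilde\Phi_q(a)=0$. By \eqref{eq:loop}, $\widetilde\Phi_q(x)=0$ for all $x\geq a$, and hence
\[
K_n:=\int_\Gamma(\varphi-v)^nv^a\,\frac{\omega(v)}{b(v)}\,\dd v=0\quad\text{for all }n\in\NN_0.
\]
On the disc, $\omega/b=(\varphi-v)^{\beta-1}k(v)$, where $\beta:=-c_q(\varphi)/b'(\varphi)\leq0$ and $k$ is holomorphic without zeros. If $\beta$ is an integer, take $n=-\beta$. The straight parts of $\Gamma$ cancel and the circle encloses a simple pole, so $K_n\neq0$. Otherwise take $n>-\beta$ and shrink the circle. This shows that $K_n$ is $1-e^{2\pi i\beta}$ times the integral of a positive function over $(0,\varphi)$, so again $K_n\neq0$. In either case we have a contradiction.

Membership of $\II^q_0$ and of $\II^q\setminus\II^q_0$ now follows as in the last paragraph of the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Take $\lambda=3$, $p_0=\frac13$, $p_2=\frac23$, $\mu=r_{-1}=1$ and $q=0$. Then $b(v)=(1-v)(1-2v)$, $\varphi=\frac12<\phi_0=1$, and $\omega(v)$ is proportional to $v/(1-2v)$. The residue of $v^{x+1}(1-v)^{-1}(1-2v)^{-2}$ at $\frac12$ gives
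\[
\PP_x(T_0^-<\infty)=\Bigl(1+\frac x2\Bigr)2^{-x},\qquad x\in\NN_0.
\]
At $x=1$ this is the value $\frac34$ found in \cite[Example~4.4]{vidmar} by analytic continuation in $q$.
\end{example}

\end{document}
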